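\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\Hb}{\mathbf H}
\newcommand{\Db}{\mathbf D}
\newcommand{\pb}{\mathbf p}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\s}{\mathsf s}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\oF}{o_{\mathrm{FTP}}(1)}

\title{Sharp spectral expansion of the LQG heat trace\\ in the plane and on the quantum disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

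\begin{document}
\maketitle

\begin{abstract}
Berestycki and Klein proved that the second term of the expected Liouville quantum gravity (LQG) heat trace of a planar domain is $-t^{\Delta-1+o(1)}$, where $\Delta$ is the KPZ exponent of the boundary. We determine this term up to constants for rough domains, and exactly for smooth domains and for the von Koch snowflake. For smooth domains in the unit disc we also find the third term. It equals $2\chi/(3(4+\gamma^2))$, where $\chi$ is the Euler characteristic. Finally, we show that the second term for the unit boundary length quantum disc is $-b_\gamma t^{-1/2}(1+o(1))$ with $b_\gamma>0$. This proves a conjecture of Berestycki and Klein in a stronger form. All results hold for every $\gamma\in(0,2)$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Background}

The small-time expansion of the heat trace is the classical way to read geometry from a spectrum. For Brownian motion killed on leaving a smooth bounded planar domain $\Omega$, it reads \cite{Kac,MS}
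\begin{equation}\label{eq:classical}
H_\Omega(t)=\frac{|\Omega|}{2\pi t}-\frac{|\partial\Omega|}{4\sqrt{2\pi t}}+\frac{\chi(\Omega)}{6}+o(1),
\end{equation}
where $\chi$ is the Euler characteristic. This paper is about the analogue of \eqref{eq:classical} in \textbf{Liouville quantum gravity}.

Fix $\gamma\in(0,2)$. Let $h$ be a whole plane Gaussian free field (GFF) with zero average on the unit circle, and let $\mu=\lim_{\eps\to0}\eps^{\gamma^2/2}e^{\gamma h_\eps(x)}dx$ be its Liouville measure. For a bounded domain $\Omega$, let $\pb^\Omega_t$ be the heat kernel, with respect to $\mu$, of Liouville Brownian motion \cite{GRV,Ber} killed on leaving $\Omega$. The \textbf{LQG heat trace} is
\[
\Hb_\Omega(t)=\int_\Omega\pb_t^\Omega(x,x)\,\mu(dx).
\]
Berestycki and Wong \cite{BW} found its leading order: $t\Hb_\Omega(t)\to c_\gamma\mu(\Omega)$ in probability, where
\[
c_\gamma=\frac1{\pi m},\qquad m=2-\frac{\gamma^2}2.
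\]
Berestycki and Klein \cite{BK} then studied the expected deficit
\[
\Db_\Omega(t)=\frac{c_\gamma\E[\mu(\Omega)]}{t}-\E[\Hb_\Omega(t)].
\]
Their main result \cite[Theorem 1.2]{BK} is that $\Db_\Omega(t)=t^{\Delta-1+o(1)}$, where $\Delta$ is obtained from the inner Minkowski dimension of $\partial\Omega$ by the KPZ relation. They also conjectured that the deficit of a quantum disc is $t^{-1/2+o(1)}$ \cite[Conjecture 1]{BK}. We are not aware of any sharper result on either question.

\subsection{Heat trace results in the plane}

Set
\[
\psi(\lambda)=m\lambda+\frac{\gamma^2}{2}\lambda^2,
\]
and for $k\ge0$ let $\Delta_k$ be the nonnegative solution of $\psi(\Delta_k)=k$. This is the \textbf{KPZ exponent} of a set of codimension $k$.\footnote{With $k=2\mathsf x$ the equation is $\mathsf x=\frac{\gamma^2}4\Delta^2+(1-\frac{\gamma^2}4)\Delta$. The two coefficients are interchanged in the display (1.6) of \cite{BK}, but the exponent produced by the proofs there is the one used here.} Note that
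\[
\frac12<\Delta_1=\frac12+\frac{\sqrt{16+\gamma^4}-4}{2\gamma^2}<\Delta_2=1<\Delta_3 .
\]
Fix a connected component $\partial^*\Omega$ of $\partial\Omega$ with positive diameter. Let $\Omega_r$ and $\Omega_r^*$ be the sets of points of $\Omega$ within distance $r$ of $\partial\Omega$ and of $\partial^*\Omega$ respectively.

\begin{theo}\label{T:rough}
Let $\Omega$ be a bounded domain, let $k\in[0,1]$ and let $k\le k'<k+1$. Suppose that $cr^{k'}\le|\Omega^*_r|\le|\Omega_r|\le Cr^k$ for small $r$, with $c,C>0$. Then there are $c',C'>0$ such that, for small $t$,
\[
c'\,t^{\Delta_{k'}-1}\le \Db_\Omega(t)\le C'\,t^{\Delta_k-1}.
\]
\end{theo}

Letting $k$ and $k'$ approach the codimension of the boundary gives back \cite[Theorem 1.2]{BK}. When $k=k'$, the $o(1)$ in the exponent disappears.

To describe exact constants we need one random object. For a path $\eta$ and $r>0$, write $r\eta$ for the rescaled path $u\mapsto r\eta(u/r^2)$. Let $\beta$ be a planar Brownian bridge from $0$ to $0$ of duration one, independent of $h$. The \textbf{unit loop} is $\omega=\rho^{-1}\beta$, where $\rho=\max|\beta|$. Let $W$ be the quantum duration of $\omega$ in the field $h-\gamma\log|\cdot|$. Write $\Per(\omega)$ and $\Ar(\omega)$ for the perimeter and area of the convex hull of $\omega$, and set
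\[
a_\gamma=\frac{\E[\Per(\omega)\,W^{-\Delta_1}]}{\pi^2\sqrt{16+\gamma^4}} .
\]
By Lemma \ref{L:W} below, $0<a_\gamma<\infty$. We write $|z|_+=\max(|z|,1)$, and $\D$ for the unit disc.

\begin{theo}\label{T:smooth}
Let $\Omega$ be a bounded domain with $C^3$ boundary. For every $\eps>0$, as $t\to0$,
\begin{equation}\label{eq:two}
\Db_\Omega(t)=a_\gamma\,t^{\Delta_1-1}\int_{\partial\Omega}|z|_+^{\gamma^2(1-\Delta_1)^2}|dz|+O(t^{-\eps}).
\end{equation}
If moreover $\Omega\subset\D$, then
\begin{equation}\label{eq:three}
\E[\Hb_\Omega(t)]=\frac{c_\gamma|\Omega|}{t}-a_\gamma|\partial\Omega|\,t^{\Delta_1-1}+\frac{2\chi(\Omega)}{3(4+\gamma^2)}+O(t^{\Delta_3-1}).
\end{equation}
\end{theo}

So, for domains in $\D$, the expected spectrum determines the area, the perimeter and the number of holes. Putting $\gamma=0$ in \eqref{eq:three} returns \eqref{eq:classical}.

For self-similar boundaries, Euclidean heat asymptotics generally come with log-periodic coefficients; see \cite{FLV} for the heat content of the snowflake. In LQG the field averages over many scales, and there is a true limit.

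\begin{theo}\label{T:koch}
Let $\Omega\subset\D$ be a von Koch snowflake and $k=2-\log4/\log3$. Then $t^{1-\Delta_k}\Db_\Omega(t)$ converges to a limit in $(0,\infty)$ as $t\to0$.
\end{theo}

\subsection{The quantum disc}

We now consider the standard (weight two) \textbf{quantum disc} with unit boundary length \cite{DMS,HRV,Cer}. Let $A$ be its quantum area and $\Hb(t)$ its heat trace with Dirichlet boundary conditions.

\begin{theo}\label{T:disc}
There is a constant $b_\gamma\in(0,\infty)$, given by \eqref{eq:b}, such that as $t\to0$,
\[
\E[\Hb(t)]=\frac{c_\gamma\E[A]}{t}-\frac{b_\gamma}{\sqrt t}+o\Big(\frac1{\sqrt t}\Big).
\]
\end{theo}

This proves \cite[Conjecture 1]{BK} for this disc, with a constant in place of $t^{o(1)}$. By scaling, a disc of boundary length $l$ has second term $-b_\gamma l/\sqrt t$, which has the same form as in \eqref{eq:classical}.

Like the main theorem of \cite{BK}, all our statements concern expectations. We do not address the second term for a fixed realisation of the field.

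\subsection{The loop formula and its connection to KPZ}

Let $X_v$, $v\ge0$, be a real Brownian motion started at $0$, with variance $\gamma^2v$ and drift $-m$. Let $q_v$ be the density of $X_v$. Suppose that $\Omega\subset\D$ has diameter at most one. We will show that, for \emph{every} $t>0$,
\begin{equation}\label{eq:loop}
t\,\E[\Hb_\Omega(t)]=\frac1\pi\int_0^\infty\E\Big[q_v\big(\log(t/W)\big)\,\big|\{x:x+e^{-v}\omega\subset\Omega\}\big|\Big]dv.
\end{equation}
The domain enters only through a Euclidean area. A term of order $r^k$ in that area, where $r=e^{-v}$, produces a term of order $t^{\Delta_k}$. In other words, the KPZ relation acts on the Euclidean expansion term by term.

The mechanism for the quantum disc is different. After weighting by area, the Euclidean boundary effect is of smaller order than $t^{-1/2}$, because $\Delta_1>1/2$. The second term comes instead from the heavy tail of the boundary length of the free field. There is no ambient surface to compare with, so the sign of $b_\gamma$ needs a separate argument.

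\paragraph{Earlier ideas used here.} The bridge decomposition is due to Rhodes and Vargas \cite{RV}. Its use under the rooted measure, and the evaluation of $c_\gamma$ through a drifted Brownian motion, come from \cite{BW}. Expressing the deficit through the paths that leave $\Omega$ is the in-out decomposition of \cite{BK}, which goes back to Kac. Duplantier and Sheffield \cite{DS} derived KPZ from a passage time of a drifted Brownian motion, and heat kernel derivations appear in \cite{DB,BGRV}. The link between the Euclidean spectrum and the convex hull of the Brownian bridge is classical; see \cite{Gol}. The tail estimate \eqref{eq:tail}, which we prove directly, is of the type obtained in \cite{RV2,Wong}.

\subsection{Organization of the paper}

\begin{itemize}
\item Section \ref{S:loop} proves \eqref{eq:loop}, and an approximate version for any bounded domain.
\item Section \ref{S:plane} deduces Theorems \ref{T:rough}, \ref{T:smooth} and \ref{T:koch}.
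\item Section \ref{S:disc} proves Theorem \ref{T:disc}.
\item The appendix contains a deterministic geometric lemma.
\end{itemize}

\subsection{Preliminaries and notations}

We write $B_r(x)$ for a Euclidean ball, $B_r=B_r(0)$, and $h_r(x)$ for a circle average. As in \cite{BK}, $\oF$ denotes a quantity that is $O(t^N)$ for every $N$. Constants $c,C$ may change from line to line.

\paragraph{The field.} Put $\ell(x)=\log|x|_+$. The covariance of $h$ is $G(x,z)=-\log|x-z|+\ell(x)+\ell(z)$. The field $h(x+r\,\cdot)-h_r(x)$ has the law of $h$. By Girsanov's lemma, for $F\ge0$,
\[
\E\int F(x,h)\,\mu(dx)=\int|x|_+^{\gamma^2}\,\E\big[F(x,h+\gamma G(x,\cdot))\big]dx .
\]
We call $h+\gamma G(x,\cdot)$ the field \emph{rooted} at $x$. See \cite{BP} for these facts.

\paragraph{Liouville Brownian motion.} The quantum clock of a Brownian path or bridge $\eta$ is $\nu(du)=\lim_{\eps\to0}\eps^{\gamma^2/2}e^{\gamma h_\eps(\eta_u)}du$. Its total mass $\nu(\eta)$ is the quantum duration of $\eta$. Adding a function $f$ to the field multiplies $\nu(du)$ by $e^{\gamma f(\eta_u)}$. We use two known results.

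First, almost surely, for bounded open $U$ and all $x\in U$, the function $t\mapsto\pb^U_t(x,x)$ is a sum of decreasing exponentials \cite[Section 5]{AK}. In particular it is nonincreasing and convex. It satisfies the \textbf{bridge decomposition} (\cite[Theorem 3.4]{RV}, and \cite{BW} for the killed process): for measurable $F\ge0$,
\[
\int_0^\infty F(t)\pb_t^U(x,x)\,dt=\int_0^\infty E_{x\to x,u}\big[F(\nu(\eta));\ \eta\subset U\big]\frac{du}{2\pi u},
\]
where $E_{x\to x,u}$ averages over a Brownian bridge $\eta$ of duration $u$. These statements are local, so they hold for all the variants of the GFF used here. Write $\eta=x+\sqrt u\,\beta$ and substitute $e^{-v}=\sqrt u\,\rho$. This gives
\begin{equation}\label{eq:bridge}
\int_0^\infty F(t)\pb_t^U(x,x)\,dt=\frac1\pi\int_{-\infty}^{\infty}E_\omega\big[F(\nu(x+e^{-v}\omega));\ x+e^{-v}\omega\subset U\big]dv,
\end{equation}
where $E_\omega$ averages over $\omega$ only.

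Second, let $\sigma_r(x)$ be the quantum time that a Brownian motion started at $x$ takes to leave $B_r(x)$. For $r\le1$ and $n>0$, averaging over both the path and the field,
\begin{equation}\label{eq:neg}
\E[\sigma_r(x)^{-n}]<\infty,\quad\text{locally uniformly in }x.
\end{equation}
This is \cite[Proposition 2.12]{GRV} for the massive GFF. It transfers to $h$ by Kahane's convexity inequality, because the two covariances differ by a locally bounded function. See also \cite[Corollary 2.6]{BK}.

\paragraph{Gaussian densities.} We have $\E[e^{-\lambda X_v}]=e^{v\psi(\lambda)}$. The resolvent of $X$ is given by the standard formulas
\begin{equation}\label{eq:res}
\int_0^\infty e^{-kv}q_v(y)\,dv=\frac{e^{\Delta_ky}}{\psi'(\Delta_k)}\quad(y\le0),\qquad
\int_0^\infty q_v(y)\,dv=\frac{e^{-2my/\gamma^2}}{m}\quad(y\ge0).
\end{equation}
In particular $\int_0^\infty q_v(y)dv\le1/m$, with equality when $y\le0$. If $q$ is the density of a Gaussian variable $Z$, then
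\begin{equation}\label{eq:tilt}
q(y)=e^{\lambda y}\,\E[e^{-\lambda Z}]\,q(y+\lambda\var Z).
\end{equation}
Fix $\lambda\ge0$. Suppose that $Z$ has mean $-mv+O(1)$, and variance $\gamma^2v+O(1)$ which is at least $\gamma^2$. Then \eqref{eq:tilt} gives
\begin{equation}\label{eq:gauss}
q_v(y)\le Cv^{-1/2}e^{\lambda y+v\psi(\lambda)},\qquad |q(y)|+|q'(y)|+|q''(y)|\le Ce^{\lambda y+v\psi(\lambda)}.
\end{equation}
The derivatives of $q$ with respect to the mean and the variance are $-q'$ and $q''/2$, so they obey the same bound.

\section{The loop formula}\label{S:loop}

The plan is to split off an independent Gaussian factor from the quantum duration of each loop in \eqref{eq:bridge}. This factor supplies a density, and so turns a time-integrated identity into one that holds at fixed $t$. Inside $\D$ the splitting is exact. Outside $\D$ there is an error, whose first-order part vanishes by rotation invariance.

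Let $\cW$ be the image under $\omega$ of its clock in the field $h-\gamma\log|\cdot|$. This is a measure on $\D$, determined by $\omega$ and $h|_\D$, with total mass $W$. Put $W'=\cW(B_{1/2})$. For $0<r_0\le1$, define the localised trace
\[
\Hb^{r_0}_\Omega(t)=\int_\Omega\pb_t^{\Omega\cap B_{r_0}(x)}(x,x)\,\mu(dx).
\]
The following two lemmas are proved in Section \ref{SS:lemmas}.

\begin{lem}\label{L:W}
Almost surely $0<W'\le W<\infty$, and $\E[(W')^{-n}]<\infty$ for all $n>0$.
\end{lem}

\begin{lem}\label{L:large}
If $\Omega$ is bounded and $\E[\Hb^{r_0}_\Omega(t)]=O(1/t)$, then $\E[\Hb_\Omega(t)]=\E[\Hb_\Omega^{r_0}(t)]+\oF$.
\end{lem}

Throughout Sections \ref{S:loop} and \ref{S:plane} we write
\[
y=\log(t/W).
\]
By Lemma \ref{L:W}, $\PP(y>0)=\oF$. Hence \eqref{eq:res} gives, for bounded $f$ and $k\ge0$,
\begin{equation}\label{eq:transfer}
\int_0^\infty e^{-kv}\,\E[f(\omega)q_v(y)]\,dv=\frac{\E[f(\omega)W^{-\Delta_k}]}{\psi'(\Delta_k)}\,t^{\Delta_k}+\oF.
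\end{equation}

\subsection{Domains inside the unit disc}

Let $V(\eta)=|\{x\in\Omega:x+\eta\not\subset\Omega\}|$, and let $\bar V(\eta)$ be the average of $V(e^{i\theta}\eta)$ over $\theta$.

\begin{prop}\label{P:exact}
Let $\Omega\subset\D$. If $\Omega$ has diameter at most one, then \eqref{eq:loop} holds for all $t>0$. Without this restriction,
\begin{equation}\label{eq:deficit}
t\,\Db_\Omega(t)=\frac1\pi\int_0^\infty\E\big[q_v(y)\,\bar V(e^{-v}\omega)\big]dv+\oF.
\end{equation}
\end{prop}

\begin{proof}
Fix $x\in\Omega$ and $r=e^{-v}<1$, and condition on a loop $\omega$ with $x+r\omega\subset\Omega$. Along $\omega$, the field $h(x+r\,\cdot)$ has covariance $-\log|z-z'|+v$. It therefore has the law of $h$ plus an independent centred Gaussian variable of variance $v$.

Now compare clocks. Rescaling time gives a factor $r^2$, and rescaling the regularisation gives $r^{\gamma^2/2}$. Rooting at $x$ gives $r^{-\gamma^2}|z|^{-\gamma^2}$. Since $2+\gamma^2/2-\gamma^2=m$, in the rooted field and conditionally on $\omega$,
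\begin{equation}\label{eq:scale}
\nu(x+r\omega)\overset{d}{=}e^{X_v}W,\qquad X_v\text{ independent of }(\omega,W).
\end{equation}
Given $(\omega,W)$, the variable $e^{X_v}W$ has density $q_v(y)/t$ at $t$.

Apply Girsanov's lemma and \eqref{eq:bridge} with $U=\Omega\cap B_1(x)$. Since $F$ is arbitrary, $t\,\E[\Hb^1_\Omega(t)]$ equals the right side of \eqref{eq:loop} for almost every $t$.

That right side is continuous in $t$. Indeed, $v\mapsto q_v(y)$ depends continuously on $y$ in $L^1(dv)$ by \eqref{eq:res} and Scheff\'e's lemma, and its norm is at most $1/m$. A monotone function that agrees almost everywhere with a continuous function agrees with it everywhere. So the identity holds for all $t$. When the diameter is at most one, $\Hb^1_\Omega=\Hb_\Omega$, and we get \eqref{eq:loop}.

In general, the identity gives $\E[\Hb^1_\Omega(t)]\le c_\gamma|\Omega|/t$, so Lemma \ref{L:large} applies. The area in \eqref{eq:loop} is $|\Omega|-V(e^{-v}\omega)$. By \eqref{eq:transfer} with $k=0$, the term $|\Omega|$ contributes $c_\gamma|\Omega|+\oF$. Finally, $(e^{i\theta}\omega,W)$ has the law of $(\omega,W)$, so $V$ may be replaced by $\bar V$.
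\end{proof}

\subsection{General bounded domains}

Let $q_{x,v}$ be the Gaussian density with mean $-mv+2\gamma^2\ell(x)$ and variance $\gamma^2(v+2\ell(x))$. Equivalently,
\begin{equation}\label{eq:qx}
q_{x,v}(y)=q_{v+2\ell(x)}\big(y-(4+\gamma^2)\ell(x)\big).
\end{equation}

\begin{prop}\label{P:general}
Let $\Omega$ be bounded, with $|\Omega_r|\le Cr^k$ for some $k\in[0,1]$. Let $\lambda>0$ satisfy $\psi(\lambda)<1+k$. Then
\begin{equation}\label{eq:general}
t\,\Db_\Omega(t)=\frac1\pi\int_2^\infty\!\!\int_\Omega|x|_+^{\gamma^2}\,\E\big[q_{x,v}(y);\ x+e^{-v}\omega\not\subset\Omega\big]\,dx\,dv+O(t^\lambda).
\end{equation}
\end{prop}

\begin{proof}
Fix $x\in\Omega$ and $v>2$, and put $r=e^{-v}$. Let $\ell_r(x)$ be the average of $\ell$ on $\partial B_r(x)$, and let $\epsilon=r\mathbf 1\{||x|-1|\le r\}$. The function $\ell$ is $1$-Lipschitz and harmonic off the unit circle. Hence $|\ell_r(x)-\ell(x)|\le\epsilon$.

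\medskip\noindent\textbf{Splitting the field.} Put $\tilde h=h(x+r\,\cdot)-h_r(x)$, and build $\cW$ and $W$ from $(\omega,\tilde h)$. From the formula for $G$,
\[
\var\,h_r(x)=v+2\ell_r(x),\qquad \mathrm{Cov}(h_r(x),\tilde h(z))=g(z):=\ell(x+rz)-\ell_r(x)\quad(|z|\le1).
\]
Let $f$ be Lipschitz on $\bar\D$, with zero mean on $\partial\D$. In the Gaussian space generated by $\tilde h|_\D$ there is a unique element $Y_f$ whose covariance with $\tilde h$ on $\D$ is $f$. To construct it, extend $f$ to the plane by inversion in the unit circle, take the Dirichlet inner product with $\tilde h$, and condition on $\tilde h|_\D$. This shows that $Y_f$ is linear in $f$ and that $\var\,Y_f\le\frac1\pi\int_\D|\nabla f|^2$. In particular $\var\,Y_g\le r^2$, and $h_r(x)-Y_g$ is independent of $\tilde h|_\D$.

At the point $x+rz$, the rooted field equals
\[
\tilde h(z)-\gamma\log|z|+\gamma g(z)+h_r(x)+\gamma\big(v+\ell(x)+\ell_r(x)\big).
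\]
Therefore $\log\nu(x+r\omega)=\log W+S+Z$, where
\[
S=\gamma Y_g+\log\Big(\frac1W\int e^{\gamma^2g}d\cW\Big),\qquad
Z=-mv+\gamma(h_r(x)-Y_g)+\gamma^2(\ell(x)+\ell_r(x)).
\]
The variable $Z$ is Gaussian and independent of $(\omega,W,S)$. Its variance is at least $\gamma^2$. Its mean and variance differ from those of $q_{x,v}$ by $O(\epsilon+r^2)$. Call its density $q^Z$, and let $I=\mathbf 1\{x+r\omega\subset\Omega\}$. Take $r_0=e^{-2}$. As in the previous proof, for almost every $t$,
\begin{equation}\label{eq:ae}
t\,\E[\Hb_\Omega^{r_0}(t)]=\frac1\pi\int_2^\infty\!\!\int_\Omega|x|_+^{\gamma^2}\,\E[I\,q^Z(y-S)]\,dx\,dv.
\end{equation}

\noindent\textbf{Expansion.} Since $|g|\le2r$, we have $S=S_g+O(r^2)$, where $S_f=\gamma Y_f+\gamma^2W^{-1}\int f\,d\cW$ is linear in $f$. By Taylor's formula and \eqref{eq:gauss},
\[
\big|q^Z(y-S)-q_{x,v}(y)+S_g\,q_{x,v}'(y)\big|\le C(\epsilon+r^2+Y_g^2)\,e^{\lambda\gamma|Y_g|}\,e^{\lambda y+v\psi(\lambda)}.
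\]
By Cauchy--Schwarz and Lemma \ref{L:W}, the right side has expectation at most $C(\epsilon+r^2)t^\lambda e^{v\psi(\lambda)}$. In the same way,
\[
\E|S_g\,q'_{x,v}(y)|\le Cr\,t^\lambda e^{v\psi(\lambda)}.
\]

We claim that $\E[I\,S_g\,q'_{x,v}(y)]=0$ if $\epsilon=0$ and $x\notin\Omega_r$. In that case $I=1$, and $g$ is harmonic with $g(0)=0$. Rotating $\omega$ and $\tilde h$ together by a rotation $R$ preserves their joint law and the value of $W$, and it changes $S_g$ into $S_{g\circ R}$. The average of $g\circ R$ over all rotations is zero, which proves the claim.

We have shown that
\[
\big|\E[I\,q^Z(y-S)]-\E[I\,q_{x,v}(y)]\big|\le C\big(\epsilon+r^2+r\mathbf 1_{\Omega_r}(x)\big)\,t^\lambda e^{v\psi(\lambda)}.
\]
The first factor integrates over $\Omega$ to $O(r^{1+k})$. Since $\psi(\lambda)<1+k$, replacing $q^Z(y-S)$ by $q_{x,v}(y)$ in \eqref{eq:ae} costs $O(t^\lambda)$.

\medskip\noindent\textbf{Conclusion.} The new main term is bounded and continuous in $t$. By monotonicity the estimate holds for all small $t$, and Lemma \ref{L:large} applies. By \eqref{eq:qx}, \eqref{eq:res}, \eqref{eq:gauss} and Lemma \ref{L:W},
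\[
\frac1\pi\int_2^\infty\E[q_{x,v}(y)]\,dv=c_\gamma+\oF
\]
uniformly in $x\in\Omega$. Since $\E[\mu(\Omega)]=\int_\Omega|x|_+^{\gamma^2}dx$, subtracting gives \eqref{eq:general}.
\end{proof}

\subsection{Proof of Lemmas \ref{L:W} and \ref{L:large}}\label{SS:lemmas}

Let $0<r<R$. Let $F\ge0$ depend only on a path up to its first exit from $B_r(x)$. Apply the Markov property at that exit time, and recall that the Green function of $B_R(x)$ with pole $x$ equals $\frac1\pi\log(R/r)$ on $\partial B_r(x)$. This gives
\begin{equation}\label{eq:markov}
\frac1\pi\int_{\log(1/R)}^{\log(1/r)}E_\omega[F(x+e^{-v}\omega)]\,dv=\frac1\pi\log\frac Rr\;E_x[F],
\end{equation}
where $E_x$ refers to Brownian motion started at $x$.

\begin{proof}[Proof of Lemma \ref{L:W}]
Let $N_a(\eta)$ be the clock of $\eta$ in the field $h$, stopped when $\eta$ first leaves $B_a$. For $r=e^{-v}\in(1/2,1)$, the scaling argument behind \eqref{eq:scale} gives
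\[
N_{1/4}(r\omega)\overset{d}{=}r^{2+\gamma^2/2}e^{\gamma\xi}N_{1/(4r)}(\omega),
\]
with $\xi$ an independent centred Gaussian variable. Also $N_{1/(4r)}(\omega)\le W'$. Hence $\E[(W')^{-n}]\le\E[N_{1/4}(r\omega)^{-n}]$. Integrate over $v\in(0,\log2)$ and use \eqref{eq:markov} with radii $1/4$ and $1$. We obtain $\E[(W')^{-n}]\le2\,\E[\sigma_{1/4}(0)^{-n}]$, which is finite by \eqref{eq:neg}.

To see that $W<\infty$, let $A_j=\{e^{-j-1}<|z|\le e^{-j}\}$ for $j\ge0$. The circle average $h_{e^{-j}}(0)$ is independent of $h-h_{e^{-j}}(0)$ on $B_{e^{-j}}$. So
\[
\cW(A_j)\le e^{\gamma^2(j+1)}\,e^{\gamma h_{e^{-j}}(0)-\gamma^2j/2}\,\nu_j,
\]
where $\E[\nu_j\mid\omega]$ is the time that $\omega$ spends in $A_j$. The expected time that $\beta$ spends in $B_\eps$ is $O(\eps^2\log(1/\eps))$. Two applications of Markov's inequality and Borel--Cantelli give $\nu_j\le e^{-2j+o(j)}$ almost surely. As $h_{e^{-j}}(0)=o(j)$, we get $\cW(A_j)\le e^{-mj+o(j)}$, which is summable.
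\end{proof}

\begin{proof}[Proof of Lemma \ref{L:large}]
Write $F_1=\E[\Hb_\Omega]\ge F_2=\E[\Hb_\Omega^{r_0}]$. In \eqref{eq:bridge}, the difference comes from loops that leave $B_{r_0}(x)$. Such a loop stays in $B_R(x)$, where $R=2+\mathrm{diam}\,\Omega$. Its quantum duration is at least its exit time from $B_{r_0}(x)$. Rooting only increases this exit time, since $G(x,\cdot)\ge0$ on $B_1(x)$. So \eqref{eq:markov} and \eqref{eq:neg} give, for every $N$,
\[
\int_0^t(F_1-F_2)\le C\sup_{x\in\Omega}\PP(\sigma_{r_0}(x)\le t)=O(t^{2N}).
\]
Take $N>2$ and $\delta=t^N$. By monotonicity,
\[
F_1(t)\le\delta^{-1}\int_{t-\delta}^tF_1\le F_2(t-\delta)+O(t^N).
\]
By convexity, $F_2(t-\delta)-F_2(t)\le2\delta F_2(t/2)/t=O(t^{N-2})$. Since $N$ is arbitrary, the lemma follows.
\end{proof}

\section{Heat trace asymptotics in the plane}\label{S:plane}

It remains to understand the set of $x$ for which $x+r\omega$ leaves $\Omega$. This is a Euclidean question. The field reappears only once, in the evaluation of the constant term in \eqref{eq:three}.

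\subsection{Rough boundaries}

\begin{proof}[Proof of Theorem \ref{T:rough}]
Apply Proposition \ref{P:general} with $k'<\psi(\lambda)<1+k$. The error term is then $o(t^{\Delta_{k'}})$.

For the upper bound, note that $x+r\omega\not\subset\Omega$ forces $x\in\Omega_r$. By \eqref{eq:tilt} with parameter $\Delta_k$, uniformly in $x\in\Omega$ and $v\ge2$,
\[
q_{x,v}(y)\le Ce^{\Delta_ky+kv}\cdot v^{-1/2}\exp\Big(-\frac{(y+\psi'(\Delta_k)v)^2}{Cv}\Big).
\]
The last factor is a multiple of the density of a Brownian motion with nonzero drift. Its integral in $v$ is therefore bounded uniformly in $y$. Since $|\Omega_{e^{-v}}|\le Ce^{-kv}$, we get $t\Db_\Omega(t)\le Ct^{\Delta_k}\E[W^{-\Delta_k}]+O(t^\lambda)$.

For the lower bound, let $\mathcal E$ be the event that $|\log W|\le K$ and that $\omega$ contains a closed curve in $\{|z|>1/2\}$ with nonzero winding around $0$. For $K$ large, $\PP(\mathcal E)>0$. Suppose that $2r<\mathrm{diam}\,\partial^*\Omega$ and $x\in\Omega^*_{r/2}$. The connected set $\partial^*\Omega$ meets both $\bar B_{r/2}(x)$ and the complement of $\bar B_r(x)$. On $\mathcal E$ it must then meet $x+r\omega$.

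Put $T=\log(1/t)$, and restrict \eqref{eq:general} to $\mathcal E$ and to the window $|v-T/\psi'(\Delta_{k'})|\le\sqrt T$. There, \eqref{eq:tilt} gives
\[
q_{x,v}(y)\ge c\,t^{\Delta_{k'}}e^{k'v}/\sqrt T,
\]
while $|\Omega^*_{e^{-v}/2}|\ge ce^{-k'v}$. The window has length $2\sqrt T$, so the integral is at least $c\,t^{\Delta_{k'}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:koch}]
Write $\Delta=\Delta_k$. The boundary is a union of $3$ congruent Koch arcs. It is also a union of $12$ Koch arcs that are three times smaller. For any of these arcs $\Gamma$, let $U_\Gamma(r)$ be the area of $\{x\in\Omega:(x+re^{i\theta}\omega)\cap\Gamma\ne\emptyset\}$, averaged over $\theta$.

The snowflake curve is a quasicircle. So a ball of radius $r$ that meets both $\Gamma$ and $\partial\Omega\setminus\Gamma$ lies within $Cr$ of an endpoint of $\Gamma$. Hence, for either decomposition,
\[
\bar V(r\omega)=\sum_\Gamma U_\Gamma(r)+O(r^2).
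\]
Away from these neighbourhoods of the endpoints, an orientation-preserving similarity takes a small arc and its inner side to a large arc and its inner side. Thus $U_{\rm small}(r)=\frac19U_{\rm large}(3r)+O(r^2)$. Uniformly in $\omega$, we obtain
\[
\bar V(r\omega)=\tfrac49\bar V(3r\omega)+O(r^2).
\]
Since $3^k=9/4$, the function $f(v)=e^{kv}\bar V(e^{-v}\omega)$ satisfies $f(v)-f(v-\log3)=O(e^{-(2-k)v})$. So $f=f_0+O(e^{-(2-k)v})$, where $f_0$ is periodic and bounded uniformly in $\omega$. Let $\bar f(\omega)$ be the mean of $f_0$ over a period.

By \eqref{eq:deficit} and \eqref{eq:tilt},
\[
t^{1-\Delta}\Db_\Omega(t)=\frac1\pi\E\Big[W^{-\Delta}\int_0^\infty f(v)\,\tilde q_v(y)\,dv\Big]+o(1).
\]
Here $\tilde q_v$ is defined like $q_v$, with drift $-\psi'(\Delta)$. Its integral in $v$ is at most $1/\psi'(\Delta)$, with equality for $y\le0$.

From the explicit Gaussian formula, $v\mapsto\tilde q_v(y)$ is unimodal, and its maximum tends to $0$ as $y\to-\infty$. Its total variation therefore also tends to $0$. The function $f_0-\bar f$ has a bounded primitive, and $f-f_0$ is integrable. An integration by parts now shows that the inner integral tends to $\bar f/\psi'(\Delta)$.

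By dominated convergence, the limit in the theorem exists and is finite. It is positive by Theorem \ref{T:rough}, since $|\Omega_r|\asymp r^k$ for the snowflake.
\end{proof}

\subsection{Smooth boundaries}

Let $\s(\theta)=\max_{w\in\omega}\langle w,e^{i\theta}\rangle$ be the support function of $\omega$. Recall the classical formulas
\begin{equation}\label{eq:cauchy}
\Per(\omega)=\int_0^{2\pi}\s\,d\theta,\qquad\Ar(\omega)=\frac12\int_0^{2\pi}(\s^2-\s'^2)\,d\theta.
\end{equation}
For $z\in\partial\Omega$, write $n_z=e^{i\theta_z}$ for the outer normal. The next lemma is proved in the appendix.

\begin{lem}\label{L:geom}
Let $\Omega$ be bounded with $C^3$ boundary. The following hold for small $r$, uniformly over compact sets $\omega\subset\bar\D$ containing $0$.
\begin{enumerate}
\item[(a)] The set $\{x\in\Omega:x+r\omega\not\subset\Omega\}$ lies between the two sets
\[
\{z-dn_z:\ z\in\partial\Omega,\ 0<d\le r\s(\theta_z)\pm Cr^2\}.
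\]
\item[(b)] $\displaystyle\bar V(r\omega)=\frac{|\partial\Omega|\,\Per(\omega)}{2\pi}\,r-\chi(\Omega)\Ar(\omega)\,r^2+O(r^3)$.
\end{enumerate}
\end{lem}

The constant term is explicit because of the following identity.

\begin{lem}\label{L:area}
For every $\gamma\in(0,2)$, we have $\E[\Ar(\omega)/W]=\pi/3$.
\end{lem}

\begin{proof}
For a Brownian loop $\eta\subset\bar\D$ of duration $T$, define
\[
w(\eta,s)=T\,\E\Big[\Big(\int_0^T|\eta_u-\eta_s|^{-\gamma^2}\nu(du)\Big)^{-1}\Big],
\]
where the expectation is over $h$ only. Girsanov's lemma for the chaos $\nu$ gives
\begin{equation}\label{eq:avg}
\frac1T\int_0^Tw(\eta,s)\,ds=\E\Big[\int_0^T\frac{\nu(ds)}{\nu(\eta)}\Big]=1.
\end{equation}
The covariance on $\bar\D$ is $-\log|z-z'|$, so $w$ is unchanged by translations that keep $\eta$ in $\bar\D$. Shrinking $\eta$ by $r=e^{-v}$ multiplies $T$ by $r^2$. As in \eqref{eq:scale}, it multiplies the expectation by $\E[e^{-X_v}]=r^{-2}$. So $w$ is also scale invariant, and it extends to loops of any size, with \eqref{eq:avg} still valid.

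The loop $\omega$ has duration $\rho^{-2}$, and $\Ar(\omega)=\rho^{-2}\Ar(\beta)$. Therefore
\[
\E[\Ar(\omega)/W]=\E[\Ar(\beta)\,w(\beta,0)].
\]
The re-rooted bridge $\beta_{s+\cdot}-\beta_s$, with time taken modulo one, has the law of $\beta$ and the same hull area. We may thus replace $w(\beta,0)$ by $w(\beta,s)$ and average over $s$. By \eqref{eq:avg}, the result is $\E[\Ar(\beta)]$.

This last expectation is classical. For $\beta$, the value $\s(0)$ is the maximum of the first coordinate, which has second moment $1/2$. The derivative $\s'(0)$ is the second coordinate at the time of that maximum. This time is uniform and independent of the second coordinate, so $\E[\s'(0)^2]=1/6$. Rotation invariance and \eqref{eq:cauchy} give $\E[\Ar(\beta)]=\pi(\frac12-\frac16)=\pi/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:smooth}]
Suppose first that $\Omega\subset\D$. After enlarging the implied constant, Lemma \ref{L:geom}(b) holds for all $r\le1$. Insert it into \eqref{eq:deficit}, and apply \eqref{eq:transfer} with $k=1,2,3$:
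\[
t\Db_\Omega(t)=\frac{|\partial\Omega|\,\E[\Per(\omega)W^{-\Delta_1}]}{2\pi^2\psi'(\Delta_1)}\,t^{\Delta_1}-\frac{\chi(\Omega)\,\E[\Ar(\omega)/W]}{\pi\psi'(1)}\,t+O(t^{\Delta_3}).
\]
Here $\psi'(\Delta_1)=\frac12\sqrt{16+\gamma^4}$ and $\psi'(1)=\frac12(4+\gamma^2)$. Lemma \ref{L:area} now gives \eqref{eq:three}.

For general $\Omega$, apply Proposition \ref{P:general} with $k=1$ and any $\lambda\in(0,1)$. Put $r=e^{-v}$. Use Lemma \ref{L:geom}(a), and control the dependence of $q_{x,v}$ on $x$ by \eqref{eq:gauss}. This gives
\[
\int_\Omega|x|_+^{\gamma^2}q_{x,v}(y)\mathbf 1_{\{x+r\omega\not\subset\Omega\}}dx=r\int_{\partial\Omega}|z|_+^{\gamma^2}q_{z,v}(y)\,\s(\theta_z)\,|dz|+O\big(r^2e^{\lambda y+v\psi(\lambda)}\big).
\]
The error contributes $O(t^\lambda)$, because $\psi(\lambda)<2$. After taking expectations, rotation invariance replaces $\s(\theta_z)$ by $\Per(\omega)/2\pi$.

By \eqref{eq:qx}, \eqref{eq:res}, \eqref{eq:gauss} and Lemma \ref{L:W},
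\[
\int_2^\infty e^{-v}\,\E[\Per(\omega)q_{z,v}(y)]\,dv=|z|_+^{2-(4+\gamma^2)\Delta_1}\,\frac{\E[\Per(\omega)W^{-\Delta_1}]}{\psi'(\Delta_1)}\,t^{\Delta_1}+\oF.
\]
The equation $\psi(\Delta_1)=1$ implies $\gamma^2+2-(4+\gamma^2)\Delta_1=\gamma^2(1-\Delta_1)^2$. This proves \eqref{eq:two}.
\end{proof}

\section{Heat trace asymptotics on the quantum disc}\label{S:disc}

We embed the disc in $\D$ with a quantum-typical point at the origin. We then need three things: the heat kernel at the origin given the harmonic part of the field, the law of that harmonic part when the boundary length is large, and the sign of the resulting constant. These are Lemmas \ref{L:Phi}, \ref{L:cond} and \ref{L:sign}. We first deduce Theorem \ref{T:disc} from them.

\subsection{The disc seen from a typical point}

Put $p=4/\gamma^2$. Let $\cH$ be the space of harmonic functions on $\D$ vanishing at $0$, with locally uniform convergence. Write $\|f\|=\sup_{B_{1/2}}|f|$.

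Let $h^0$ be a Dirichlet GFF on $\D$. Let $\phi\in\cH$ be an independent centred Gaussian function with covariance $-2\log|1-z\bar w|$. Then $h^0+\phi$ is a free boundary GFF with zero boundary average. Its quantum boundary length measure $\cL$ is the $\gamma/2$-chaos of the boundary values of $\phi$, normalised so that $\E[\cL(dz)]=|dz|$. Let $L=\cL(\partial\D)$. We use the following known results.

\begin{enumerate}
\item[(Q1)] Weight the unit boundary length quantum disc by its area, and mark a point sampled from the area measure. The resulting surface is
\[
\big(\D,\ h^0+\phi-\gamma\log|\cdot|-\tfrac2\gamma\log L,\ 0\big)
\]
under the law weighted by $L^{p-1}$. See \cite{Cer,AHS} and \cite[Sections 1.2 and 3]{ARS}; we have changed coordinates from the half-plane to $\D$.
\item[(Q2)] The Fyodorov--Bouchaud formula, proved by Remy \cite{Remy}, states that
\[
\PP(L>M)=1-e^{-(L_0/M)^p},\qquad L_0=2\pi/\Gamma(1-1/p).
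\]
In particular $\E[L^{p-1}]=L_0^{p-1}\Gamma(1/p)$, and $\E[L^n]<\infty$ for $n<p$.
\item[(Q3)] Under the area-weighted law, $A$ is inverse gamma with shape $p-1$ and scale $1/(4\sin(\pi/p))$; see \cite{AG} and \cite[Theorem 1.2]{ARS}. Hence $\E[A]=1/(4(p-1)\sin(\pi/p))$.
\end{enumerate}
By the reflection formula for $\Gamma$, (Q2) and (Q3) combine into
\begin{equation}\label{eq:const}
\frac{\E[A]\,pL_0^p}{\E[L^{p-1}]}=\frac{p}{2(p-1)}=\frac1m.
\end{equation}

Let $\hat\pb_u$ be the Dirichlet heat kernel of $\D$ for the field $h^0+\phi-\gamma\log|\cdot|$. It is the increasing limit of the kernels of $B_R$ as $R\uparrow1$. So $\hat\pb_u(0,0)$ is nonincreasing in $u$, and \eqref{eq:bridge} holds for it by monotone convergence. Adding a constant $c$ to a field changes its heat kernel from $\pb_t$ to $e^{-\gamma c}\pb_{te^{-\gamma c}}$. By (Q1) and conformal invariance,
\begin{equation}\label{eq:rooted}
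t\,\E[\Hb(t)]=\frac{\E[A]}{\E[L^{p-1}]}\;\E\big[L^{p-1}\cdot tL^2\,\hat\pb_{tL^2}(0,0)\big].
\end{equation}

Using the Markov property, realise $h^0$ through $h|_\D=h^0+\phi'$. Here $\phi'\in\cH$ is independent of $h^0$ and has covariance $-\log|1-z\bar w|$. We take $\phi$ independent of $h$. For $r=e^{-v}<1$, build $\cW$, $W$ and $W'$ from $\omega$ and $\tilde h=h(r\,\cdot)-h_r(0)$. Their joint law does not depend on $v$. For $f\in\cH$ and $u>0$, define
\[
W_v^f=\int e^{\gamma(f-\phi')(rz)}\,\cW(dz),\qquad
\Psi(u,f)=\frac1\pi\int_0^\infty\E\big[q_v(\log(u/W_v^f))\big]dv-c_\gamma .
\]
Since $\Delta_1>1/2$, we can fix $\lambda>1/2$ with $\psi(\lambda)<1$.

\begin{lem}\label{L:Phi}
The function $\Psi$ is continuous on $(0,\infty)\times\cH$, and
\[
|\Psi(u,f)|\le Ce^{C\|f\|}\min(1,u^\lambda).
\]
Almost surely, $\E[u\,\hat\pb_u(0,0)\mid\phi]=c_\gamma+\Psi(u,\phi)$ for all $u>0$.
\end{lem}

Let $\Theta$ be uniform on $\partial\D$ and independent of everything else. Set
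\[
\phi^\infty(z)=\phi(z)-\frac4\gamma\log|1-z\bar\Theta|.
\]

\begin{lem}\label{L:cond}
For each $c>0$ there is $C$ such that $\E[e^{c\|\phi\|};L>M]\le CM^{-p}$ for all $M>0$. Conditionally on $L>M$, the function $\phi$ converges in law to $\phi^\infty$ in $\cH$ as $M\to\infty$.
\end{lem}

The constant of Theorem \ref{T:disc} is
\begin{equation}\label{eq:b}
b_\gamma=-\frac1{2m}\int_0^\infty u^{-3/2}\,\E[\Psi(u,\phi^\infty)]\,du.
\end{equation}
The integral converges absolutely by Lemma \ref{L:Phi}.

\begin{lem}\label{L:sign}
For every $\gamma\in(0,2)$, we have $b_\gamma>0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{T:disc}]
Put $M=t^{-1/2}$. Let $\Pi_M$ be $M^p$ times the law of $(L/M,\phi)$. Since $L$ is a function of $\phi$, \eqref{eq:rooted} and Lemma \ref{L:Phi} give
\begin{equation}\label{eq:Pi}
\sqrt t\,\Big(\E[\Hb(t)]-\frac{c_\gamma\E[A]}t\Big)=\frac{\E[A]}{\E[L^{p-1}]}\int x^{p-1}\Psi(x^2,f)\,\Pi_M(dx,df).
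\end{equation}
Let $s>0$, and let $F$ be bounded and continuous on $\cH$. By (Q2) and Lemma \ref{L:cond},
\[
\int F(f)\mathbf 1_{\{x>s\}}\,d\Pi_M\longrightarrow L_0^ps^{-p}\,\E[F(\phi^\infty)].
\]
So on each set $\{x>s\}$, the measure $\Pi_M$ converges weakly to $pL_0^px^{-p-1}dx\otimes\mathrm{Law}(\phi^\infty)$.

By the bounds in Lemmas \ref{L:Phi} and \ref{L:cond}, the range $2^j<x\le2^{j+1}$ contributes at most $C2^{-j}\min(1,2^{2\lambda j})$ to \eqref{eq:Pi}, uniformly in $M$. This is summable over $j\in\mathbb Z$, because $2\lambda>1$. On each such range the integrand is continuous. It is also bounded in $L^2(\Pi_M)$, by the same lemmas.

We may therefore pass to the limit. By \eqref{eq:const}, the right side of \eqref{eq:Pi} converges to
\[
\frac1m\int_0^\infty x^{-2}\,\E[\Psi(x^2,\phi^\infty)]\,dx=-b_\gamma.
\]
Lemma \ref{L:sign} completes the proof.
\end{proof}

\subsection{Proof of Lemmas \ref{L:Phi} and \ref{L:cond}}

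\begin{proof}[Proof of Lemma \ref{L:Phi}]
By \eqref{eq:res},
\begin{equation}\label{eq:split}
\pi\Psi(u,f)=-\frac1m\,\E\Big[\big(1-(W/u)^{2m/\gamma^2}\big)_+\Big]+\int_0^\infty\Xi_v(u,f)\,dv,
\end{equation}
where
\[
\Xi_v(u,f)=\E\big[q_v(\log(u/W_v^f))-q_v(\log(u/W))\big].
\]
The first term is continuous in $u$. It is at most $\PP(W<u)/m\le C\min(1,u^\lambda)$ in absolute value.

Put $K=\|f\|+\|\phi'\|$. The supremum $\|\phi'\|$ has Gaussian tails. Let $\lambda'\in\{0,\lambda\}$.

For $v\le1$, we have $\min(W,W_v^f)\ge e^{-\gamma K}W'$. So \eqref{eq:gauss} gives
\[
|\Xi_v|\le Cv^{-1/2}u^{\lambda'}\,\E\big[e^{\lambda'\gamma K}(W')^{-\lambda'}\big].
\]
For $v>1$, the function $f-\phi'$ is harmonic and vanishes at $0$. It is thus bounded by $CKe^{-v}$ on $B_{e^{-v}}$, and so $|\log(W_v^f/W)|\le CKe^{-v}$. The mean value theorem and \eqref{eq:gauss} give
\[
|\Xi_v|\le Ce^{-v(1-\psi(\lambda'))}u^{\lambda'}\,\E\big[Ke^{CK}W^{-\lambda'}\big].
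\]
By Cauchy--Schwarz and Lemma \ref{L:W}, the two cases combine into
\begin{equation}\label{eq:Xi}
|\Xi_v(u,f)|\le Ce^{C\|f\|}\min(1,u^\lambda)\,(1+v^{-1/2})\,e^{-v(1-\psi(\lambda))}.
\end{equation}
This proves the bound on $\Psi$. For fixed $v$, the function $\Xi_v$ is continuous by bounded convergence. Hence $\Psi$ is continuous by \eqref{eq:Xi}.

For the last claim, write the field as $h+(\phi-\phi')-\gamma\log|\cdot|$. The scaling computation of Proposition \ref{P:exact} gives
\[
\nu(r\omega)=e^{\gamma h_r(0)-mv}\,W_v^\phi .
\]
The variable $h_r(0)$ has variance $v$ and is uncorrelated with both $\tilde h|_\D$ and $\phi'$. It is therefore independent of $(\phi,W_v^\phi)$. Now \eqref{eq:bridge} gives the stated identity for almost every $u$. Monotonicity of $\hat\pb_u(0,0)$ and continuity of $\Psi$ extend it to every $u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:cond}]
We first show that a large boundary length concentrates at one point. Let $I$ and $J$ be open arcs with disjoint closures. By Girsanov's lemma and (Q2),
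\[
\E\big[\cL(I)\cL(J)^{p-1/2}\big]=\int_I\E\Big[\Big(\int_J|z-w|^{-\gamma^2/2}\cL(dw)\Big)^{p-1/2}\Big]|dz|\le C\,\E[L^{p-1/2}]<\infty.
\]
So $\PP(\cL(I)>\eps M,\ \cL(J)>\eps M)=O(M^{-p-1/2})$ for each $\eps>0$. This is negligible compared with $\PP(L>M)$.

Given $L>M$, the pair $(L/M,\cL/L)$ is tight. In any subsequential limit, the first coordinate has tail $x^{-p}$ on $[1,\infty)$. By the estimate above, the second coordinate is a Dirac mass. By rotation invariance, the location of this mass is uniform and independent of the first coordinate. So the pair converges in law.

Let $F$ be positive and continuous on $\partial\D$. The event $\int F\,d\cL>M$ implies $L>M/\max F$. Conditioning on the latter event and using this convergence, we obtain
\begin{equation}\label{eq:tail}
\PP\Big(\int F\,d\cL>M\Big)\sim(L_0/M)^p\,\E[F(\Theta)^p].
\end{equation}

Now let $Z=\sum_jc_j\phi(z_j)$ be a finite sum, with $c_j\in\mathbb R$ and $z_j\in\D$. Put $g(z)=\mathrm{Cov}(Z,\phi(z))=-2\sum_jc_j\log|1-z\bar z_j|$, which is continuous on $\bar\D$. By the Cameron--Martin formula,
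\begin{equation}\label{eq:CM}
\E[e^Z;L>M]=e^{\var Z/2}\,\PP\Big(\int e^{\gamma g/2}d\cL>M\Big).
\end{equation}
Since $p\gamma/2=2/\gamma$, \eqref{eq:tail} shows that
\[
\E[e^Z\mid L>M]\longrightarrow e^{\var Z/2}\,\E\big[e^{2g(\Theta)/\gamma}\big]=\E\Big[\exp\sum_jc_j\phi^\infty(z_j)\Big].
\]
This proves convergence of the finite-dimensional distributions.

By (Q2), $\PP(L>M)\le(L_0/M)^p$ for all $M>0$. So \eqref{eq:CM} also gives $\E[e^{c|\phi(z)|};L>M]\le CM^{-p}$, locally uniformly in $z\in\D$. By the Poisson formula, the supremum of $|\phi|$ on a disc $B_R$ with $R<1$ is at most a constant times the average of $|\phi|$ on a larger circle. Jensen's inequality then yields
\[
\E\big[e^{c\sup_{B_R}|\phi|};L>M\big]\le C(c,R)\,M^{-p}.
\]
This is the first assertion of the lemma. It also gives tightness in $\cH$, which completes the proof.
\end{proof}

\subsection{Positivity of the boundary coefficient}

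\begin{proof}[Proof of Lemma \ref{L:sign}]
Put $\alpha=\gamma^2/8$, so that $\psi(1/2)=1-\alpha$. We integrate \eqref{eq:split}, with $f=\phi^\infty$, against $u^{-3/2}du$. Fubini's theorem applies by \eqref{eq:Xi}. For $w>0$, direct integration gives
\[
\frac1m\int_w^\infty\big(1-(w/u)^{2m/\gamma^2}\big)\frac{du}{u^{3/2}}=\frac{w^{-1/2}}{1-\alpha},\qquad
\int_0^\infty q_v(\log(u/w))\frac{du}{u^{3/2}}=w^{-1/2}e^{(1-\alpha)v}.
\]
For $r=e^{-v}$, write $\Lambda(r)=\E[(W_v^{\phi^\infty})^{-1/2}]$, and put $\Lambda_0=\E[W^{-1/2}]$. Then
\begin{equation}\label{eq:b2}
2\pi m\,b_\gamma=\frac{\Lambda_0}{1-\alpha}-\int_0^1r^{\alpha-2}\big(\Lambda(r)-\Lambda_0\big)\,dr.
\end{equation}

We now bound $\Lambda(r)$. Comparing covariances shows that $h^0+\phi^\infty$ has the law of $h|_\D+\zeta$, where
\[
\zeta(z)=\phi''(z)-\frac4\gamma\log|1-z\bar\Theta|
\]
and $\phi''$ is a copy of $\phi'$ independent of $(h,\Theta,\omega)$. The variable $W_v^{\phi^\infty}$ is the quantum duration of $\omega$ in the field obtained from $(h^0+\phi^\infty)(r\,\cdot)$ by subtracting its unit circle average and adding $-\gamma\log|\cdot|$. It therefore has the law of $\int e^{\gamma\zeta(rz)}\cW(dz)$, with $\zeta$ \emph{independent} of $\cW$. By Jensen's inequality for the probability measure $\cW/W$,
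\[
\Big(\int e^{\gamma\zeta(rz)}\cW(dz)\Big)^{-1/2}\le W^{-3/2}\int e^{-\gamma\zeta(rz)/2}\,\cW(dz).
\]
Furthermore,
\[
\E\big[e^{-\gamma\zeta(z)/2}\big]=(1-|z|^2)^{-\alpha}\,\E\big[|1-z\bar\Theta|^2\big]=J(|z|),\qquad J(r):=\frac{1+r^2}{(1-r^2)^\alpha}.
\]
The function $J$ is strictly increasing, and $\cW(B_{1/2})>0$ almost surely. Hence, for $0<r<1$,
\begin{equation}\label{eq:strict}
\Lambda(r)\le\E\Big[W^{-3/2}\int J(r|z|)\,\cW(dz)\Big]<J(r)\,\Lambda_0.
\end{equation}

Finally, observe that
\[
\frac{d}{dr}\Big(r^{\alpha-1}(1-r^2)^{1-\alpha}\Big)=-(1-\alpha)\,r^{\alpha-2}J(r).
\]
It follows that
\[
\int_0^1r^{\alpha-2}(J(r)-1)\,dr=\lim_{\eps\to0}\frac{\eps^{\alpha-1}(1-\eps^2)^{1-\alpha}-\eps^{\alpha-1}+1}{1-\alpha}=\frac1{1-\alpha}.
\]
Substituting this for the factor $1/(1-\alpha)$ in \eqref{eq:b2}, we obtain
\[
b_\gamma=\frac1{2\pi m}\int_0^1r^{\alpha-2}\big(J(r)\Lambda_0-\Lambda(r)\big)\,dr.
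\]
The integrand is strictly positive by \eqref{eq:strict}.
\end{proof}

\begin{rem}
As a check on the normalisation, set $\gamma=0$ formally in \eqref{eq:b}. The factor $e^{\gamma\phi^\infty}$ becomes $|1-z\bar\Theta|^{-4}$. This is the flat metric of a half-plane, with the origin at distance $1/2$ from the boundary. So $\Psi$ becomes $-e^{-1/(2u)}/(2\pi)$, and \eqref{eq:b} gives $1/(4\sqrt{2\pi})$, in agreement with \eqref{eq:classical}.
\end{rem}

\appendix

\section{Proof of Lemma \ref{L:geom}}

Let $\kappa(z)$ be the curvature of $\partial\Omega$, with the sign that makes it positive for a disc. Let $\delta$ be the signed distance to $\partial\Omega$, positive inside. It is $C^3$ near $\partial\Omega$. Only points of $\Omega_r$ can contribute. For $x=z-dn_z$ with $0<d\le2r$, and for $|w|\le1$, Taylor's formula gives
\[
\delta(x+rw)=d-r\langle w,n_z\rangle-\tfrac12\kappa(z)r^2\langle w,in_z\rangle^2+O(r^3).
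\]
Put $\epsilon=\kappa(z)r/2$, and define
\[
D(\theta)=\max_{w\in\omega}\big(\langle w,e^{i\theta}\rangle+\epsilon\langle w,ie^{i\theta}\rangle^2\big).
\]
Then the set of $x\in\Omega$ with $x+r\omega\not\subset\Omega$ lies between the two sets $\{0<d\le rD(\theta_z)\pm Cr^3\}$. Since $|D-\s|\le|\epsilon|$, this proves (a).

In the coordinates $(z,d)$, the area element is $1-\kappa(z)d$. Rotating $\omega$ amounts to shifting $\theta$. Therefore
\begin{equation}\label{eq:Vbar}
\bar V(r\omega)=\int_{\partial\Omega}\frac1{2\pi}\int_0^{2\pi}\Big(rD(\theta)-\tfrac12\kappa(z)r^2\s(\theta)^2\Big)d\theta\,|dz|+O(r^3).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\int_0^{2\pi}|D-\s-\epsilon\s'^2|\,d\theta\le C\epsilon^2.
\end{equation}

Fix a point $\theta$ at which $\s$ is differentiable. Let $w_0$ attain $\s(\theta)$ and let $w_1$ attain $D(\theta)$. Put $y_j=\langle w_j,ie^{i\theta}\rangle$, so that $y_0=\s'(\theta)$. Put $e=\s(\theta)-\langle w_1,e^{i\theta}\rangle$. Then
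\[
0\le D-\s-\epsilon y_0^2=\epsilon(y_1^2-y_0^2)-e\le2|\epsilon|\,|y_1-y_0|-e.
\]
Choose $\varphi\in[0,\pi/2)$ with $\tan\varphi=2|\epsilon|$, and set
\[
E_\pm=\frac{\s(\theta\pm\varphi)}{\cos\varphi}-\s(\theta)\mp2|\epsilon|y_0 .
\]
Testing $\s(\theta\pm\varphi)$ with $w_0$ gives $E_\pm\ge0$. Testing it with $w_1$ gives $E_\pm\ge\pm2|\epsilon|(y_1-y_0)-e$. Hence
\[
0\le D-\s-\epsilon\s'^2\le E_++E_-=\frac{\s(\theta+\varphi)+\s(\theta-\varphi)}{\cos\varphi}-2\s(\theta).
\]
The right side integrates to $2(1/\cos\varphi-1)\Per(\omega)=O(\epsilon^2)$. This proves \eqref{eq:claim}.

Inserting \eqref{eq:claim} into \eqref{eq:Vbar} gives
\[
\bar V(r\omega)=\frac{r|\partial\Omega|}{2\pi}\int_0^{2\pi}\s\,d\theta-\frac{r^2}{2\pi}\int_{\partial\Omega}\kappa\,|dz|\cdot\frac12\int_0^{2\pi}(\s^2-\s'^2)\,d\theta+O(r^3).
\]
Part (b) follows from \eqref{eq:cauchy} and the Gauss--Bonnet formula $\int_{\partial\Omega}\kappa\,|dz|=2\pi\chi(\Omega)$.\qed

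\begin{thebibliography}{BGRV}

\bibitem[AG]{AG} M.~Ang and E.~Gwynne. Liouville quantum gravity surfaces with boundary as matings of trees. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 57 (2021).

\bibitem[AHS]{AHS} M.~Ang, N.~Holden and X.~Sun. Integrability of SLE via conformal welding of random surfaces. \emph{Comm. Pure Appl. Math.} 77 (2024).

\bibitem[AK]{AK} S.~Andres and N.~Kajino. Continuity and estimates of the Liouville heat kernel with applications to spectral dimensions. \emph{Probab. Theory Related Fields} 166 (2016).

\bibitem[ARS]{ARS} M.~Ang, G.~Remy and X.~Sun. FZZ formula of boundary Liouville CFT via conformal welding. \emph{J. Eur. Math. Soc.}; arXiv:2104.09478.

\bibitem[Ber]{Ber} N.~Berestycki. Diffusion in planar Liouville quantum gravity. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015).

\bibitem[BGRV]{BGRV} N.~Berestycki, C.~Garban, R.~Rhodes and V.~Vargas. KPZ formula derived from Liouville heat kernel. \emph{J. London Math. Soc.} 94 (2016).

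\bibitem[BK]{BK} N.~Berestycki and J.~Klein. Spectral expansion of LQG heat trace and KPZ scaling. arXiv:2606.26958.

\bibitem[BP]{BP} N.~Berestycki and E.~Powell. \emph{Gaussian free field and Liouville quantum gravity}. arXiv:2404.16642.

\bibitem[BW]{BW} N.~Berestycki and M.~D. Wong. Weyl's law in Liouville quantum gravity. arXiv:2307.05407.

\bibitem[Cer]{Cer} B.~Cercl\'e. Unit boundary length quantum disk: a study of two different perspectives and their equivalence. \emph{ESAIM Probab. Stat.} 25 (2021).

\bibitem[DB]{DB} F.~David and M.~Bauer. Another derivation of the geometrical KPZ relations. \emph{J. Stat. Mech.} (2009).

\bibitem[DMS]{DMS} B.~Duplantier, J.~Miller and S.~Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427 (2021).

\bibitem[DS]{DS} B.~Duplantier and S.~Sheffield. Liouville quantum gravity and KPZ. \emph{Invent. Math.} 185 (2011).

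\bibitem[FLV]{FLV} J.~Fleckinger, M.~Levitin and D.~Vassiliev. Heat equation on the triadic von Koch snowflake: asymptotic and numerical analysis. \emph{Proc. London Math. Soc.} 71 (1995).

\bibitem[Gol]{Gol} A.~Goldman. Le spectre de certaines mosa\"iques poissoniennes du plan et l'enveloppe convexe du pont brownien. \emph{Probab. Theory Related Fields} 105 (1996).

\bibitem[GRV]{GRV} C.~Garban, R.~Rhodes and V.~Vargas. Liouville Brownian motion. \emph{Ann. Probab.} 44 (2016).

\bibitem[HRV]{HRV} Y.~Huang, R.~Rhodes and V.~Vargas. Liouville quantum gravity on the unit disk. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018).

\bibitem[Kac]{Kac} M.~Kac. Can one hear the shape of a drum? \emph{Amer. Math. Monthly} 73 (1966).

\bibitem[MS]{MS} H.~P. McKean and I.~M. Singer. Curvature and the eigenvalues of the Laplacian. \emph{J. Differential Geom.} 1 (1967).

\bibitem[Rem]{Remy} G.~Remy. The Fyodorov--Bouchaud formula and Liouville conformal field theory. \emph{Duke Math. J.} 169 (2020).

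\bibitem[RV1]{RV} R.~Rhodes and V.~Vargas. Spectral dimension of Liouville quantum gravity. \emph{Ann. Henri Poincar\'e} 15 (2014).

\bibitem[RV2]{RV2} R.~Rhodes and V.~Vargas. The tail expansion of Gaussian multiplicative chaos and the Liouville reflection coefficient. \emph{Ann. Probab.} 47 (2019).

\bibitem[Won]{Wong} M.~D. Wong. Universal tail profile of Gaussian multiplicative chaos. \emph{Probab. Theory Related Fields} 177 (2020).

\end{thebibliography}
\end{document}
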